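# Kostant's theorems for $\mathfrak g\otimes A$: polynomiality, freeness and Du Val singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a semisimple Lie algebra and $A$ any finite-dimensional commutative algebra. We extend the Macedo–Savage theorem on adjoint invariants of $\mathfrak g\otimes A$ to all $A$. We determine exactly when the centre of $U(\mathfrak g\otimes A)$ is a polynomial ring, and exactly when Kostant's freeness theorem holds. In particular, for $\mathfrak g$ simple with Coxeter number $h$, the algebra $U(\mathfrak g\otimes k[s,t]/(s^m,t^n))$ is free over its centre if and only if $1/m+1/n+1/h>1$. This answers a question of Macedo and Savage and proves a conjecture of Panyushev and Yakimova.

## 1. Introduction

The field $k$ is algebraically closed of characteristic $0$. Let $\mathfrak g\ne0$ be semisimple of rank $r$, with adjoint group $G$, Killing form $\kappa$, and flag variety $\mathcal B$ of dimension $N$. Let $p_1,\dots,p_r$ be free homogeneous generators of $k[\mathfrak g]^G$, of degrees $d_1\le\dots\le d_r$. Then $\dim\mathfrak g=2N+r$ and $\sum d_j=N+r$. For simple $\mathfrak g$, the Coxeter number is $h=d_r$.

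Let $A$ be a finite-dimensional commutative unital $k$-algebra, and write $V_A=V\otimes A$. The $p_j$ define a map $\chi_A:\mathfrak g_A\to A^r$. We call its $r\dim A$ components $\lambda\circ p_j$, with $\lambda$ running through a basis of $A^*$, the *basic invariants*.

Put $Y=S(\mathfrak g_A)^{\mathfrak g_A}$. By Duflo's theorem [Du], $Y$ is isomorphic to the centre $Z$ of $U=U(\mathfrak g_A)$. The algebra $A$ is *Frobenius* if $A^*\cong A$ as $A$-modules, or equivalently if every local factor has one-dimensional socle. In that case $\mathfrak g_A^*\cong\mathfrak g_A$, so $Y\cong k[\mathfrak g_A]^{\mathfrak g_A}$.

### Previous results

Call $k[t_1,\dots,t_\ell]/(t_1^{n_1},\dots,t_\ell^{n_\ell})$ a *box algebra*. Box algebras are Frobenius.

* Macedo and Savage [MS, Theorem 5.4] proved that for box algebras the basic invariants freely generate $k[\mathfrak g_A]^{\mathfrak g_A}$, and they constructed a Kostant slice. This extends work of Kostant [Ko], Takiff [Ta] and Raïs–Tauvel [RT].
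* Panyushev and Yakimova [PY] extended polynomiality to many non-reductive Lie algebras in place of $\mathfrak g$, still for box algebras. Panyushev [Pa] studied semidirect products $\mathfrak g\ltimes V$, which cover local $A$ with square-zero maximal ideal.
* Freeness over the invariants holds for $A=k[t]/(t^n)$, by Kostant, Geoffriau [Ge] and Eisenbud–Frenkel [Mu, Theorem A.4]. It fails for the box $(2,2,2)$, and was conjectured to hold for the box $(2,2)$ [PY, Introduction].

Macedo and Savage asked about $Y$ beyond box algebras [MS, Remark 3.9] and about freeness in several variables [MS, §1.3].

### New results

Let $x_+,x_-$ be the nilpotent elements of a principal $\mathfrak{sl}_2$-triple, and put $\mathcal S_A=x_+\otimes1+\mathfrak g^{x_-}\otimes A$. An element is *regular* if its centralizer has minimal dimension.

**Theorem A.** *Let $A$ be arbitrary.*

1. *The basic invariants freely generate $k[\mathfrak g_A]^{\mathfrak g_A}$, and restriction identifies this algebra with $k[\mathcal S_A]$. The slice $\mathcal S_A$ consists of regular elements and meets every regular $G(A)$-orbit exactly once, transversally.*
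2. *The algebra $Z\cong Y$ is a polynomial ring if and only if either $A$ is Frobenius, or $\mathfrak g$ is a sum of copies of $\mathfrak{sl}_2$ and every local factor of $A$ has socle of dimension at most $2$.*

The proof gives explicit free generators of $Y$ in all these cases.

Call a plane curve germ $f\in R=k[[s,t]]$ *$h$-admissible* if its singularity type is in this table.

| $h$ | admissible types |
|---|---|
| $h\ge6$ | $\mathsf A_1$ (node) |
| $h=4,5$ | $\mathsf A_1,\mathsf A_2$ (node, cusp) |
| $h=3$ | $\mathsf A_1,\mathsf A_2,\mathsf A_3,\mathsf A_4$ |
| $h=2$ | all $\mathsf A_n,\mathsf D_n,\mathsf E_6,\mathsf E_7,\mathsf E_8$ |

These are the singular germs for which the surface $z^h+f(s,t)=0$ has a Du Val singularity (see [LT]).

**Theorem B.** *Let $\mathfrak g$ be simple and $A$ local. The following are equivalent.*

* *(a) $k[\mathfrak g_A]$ is a free module over $k[\mathfrak g_A]^{\mathfrak g_A}$.*
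* *(b) $A$ is a quotient of $k[[s,t]]/(f)$ for some $h$-admissible $f$.*

*If $A$ is Frobenius, they are also equivalent to each of the following.*

* *(c) $U$ is free over $Z$.*
* *(d) $U$ is flat over $Z$.*

**Corollary C.** *Let $\mathfrak g$ be simple and $A$ a box algebra with all $n_i\ge2$. Then $U$ is free over $Z$, or equivalently $S(\mathfrak g_A)$ is free over $Y$, if and only if $\ell\le1$, or $\ell=2$ and*
$$\frac1{n_1}+\frac1{n_2}+\frac1h>1 .$$
*In particular, the Panyushev–Yakimova conjecture holds for every $\mathfrak g$.*

Theorem A(1) follows by standard methods, as in [PY]. The main contributions are the two classifications, Theorem A(2) and Theorem B. The proof of (b)⇒(a) adapts to singular curves the isotropy of the global nilpotent cone, due to Laumon [La] and Faltings [Fa]. We follow the idea of Ginzburg's proof [Gi].

## 2. Proof of Theorem A

Let a Lie algebra $\mathfrak q$ act linearly on a finite-dimensional space $V$. Call homogeneous invariants $\phi_1,\dots,\phi_m\in k[V]$ a *good system* if

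* their differentials are linearly independent outside a set of codimension at least $2$, and
* $\mathfrak q\cdot v$ has codimension $m$ in $V$ for some $v$.

**Proposition 2.1.** *A good system freely generates $k[V]^{\mathfrak q}$. For every $A$, the components of $\phi_A:V_A\to A^m$ form a good system for $\mathfrak q_A$ acting on $V_A$.*

*Proof.* By [PPY, Theorem 1.1], homogeneous polynomials satisfying the first condition generate a subalgebra that is algebraically closed in $k[V]$. Differentials of invariants annihilate $\mathfrak q\cdot v$, which has codimension at most $m$ for general $v$. So $k[V]^{\mathfrak q}$ has transcendence degree at most $m$, and the first claim follows.

For the second claim we may assume $A$ local. The differential of $\phi_A$ at $X$ is $A$-linear. By Nakayama's lemma, it is surjective exactly when $d\phi$ is surjective at the residue $X_0\in V$ of $X$. Finally, $\mathfrak q_A\cdot(v\otimes1)=(\mathfrak q\cdot v)\otimes A$ has codimension $m\dim A$. ∎

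Taking $V=\mathfrak q^*$ extends the polynomiality theorem [PY, Theorem 0.1(ii)] from box algebras to all Frobenius algebras.

### Proof of (1)

We may assume $A$ local. We use the following results of Kostant [Ko], where $\chi=\chi_k$ and $\mathcal S=\mathcal S_k$:

* $d\chi$ is surjective exactly on the regular set $\mathfrak g_{\rm reg}$, whose complement has codimension $3$;
* $\chi:\mathcal S\to k^r$ is an isomorphism;
* $G\times\mathcal S\to\mathfrak g_{\rm reg}$ is smooth and surjective.

Proposition 2.1 gives the generators. The map $\chi_A:\mathcal S_A\to A^r$ is an isomorphism. This proves the restriction statement and shows that an orbit meets $\mathcal S_A$ at most once. By infinitesimal lifting along a smooth map, $G(A)\mathcal S_A$ is the open set $\Omega=\{X:X_0\in\mathfrak g_{\rm reg}\}$.

For $X\in\mathcal S_A$, Nakayama's lemma gives $\mathfrak g_A=[\mathfrak g_A,X]+\mathfrak g^{x_-}\otimes A$. The sum is direct, because $d\chi_A$ kills the first summand and is bijective on the second. This proves transversality. It also shows that centralizers have dimension $r\dim A$ on the dense set $\Omega$, so $\Omega$ consists of regular elements.

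On the open set of all regular elements, $d\chi_A$ induces a map $\operatorname{coker}(\operatorname{ad}X)\to A^r$ of vector bundles of equal rank. Its determinant is nonzero on $\Omega$, whose complement has codimension $3$. Hence it vanishes nowhere, and every regular element lies in $\Omega$. ∎

### Proof of (2)

*Sufficiency.* The Frobenius case follows from (1). Symmetric invariants of a direct sum form a tensor product. So it remains to treat $\mathfrak g=\mathfrak{sl}_2=\mathfrak{so}_3$ and local $A$ with two-dimensional socle.

The $A$-module $M=A^*$ then has two generators, and $\mathfrak g_A$ acts on $\mathfrak g_A^*=M^3$ by skew-symmetric matrices over $A$. Consider the invariant quadratic map
$$\Phi:M^3\to\operatorname{Sym}^2_AM,\qquad \Phi(\xi)=\xi_1^2+\xi_2^2+\xi_3^2 .$$
The $\xi_i$ generate $M$ exactly when a $2\times3$ matrix of residues has rank $2$. This holds outside codimension $2$.

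For such $\xi$, write $M=F/K$ with $F=A^3$. Then $\frac12d\Phi_\xi$ is the natural surjection $F\otimes_AM\to\operatorname{Sym}^2_AM$. Since $\operatorname{Sym}^2_AM=\operatorname{Sym}^2_AF/(F\cdot K)$, its kernel is the image of $\Lambda^2_AF$, which is $\mathfrak g_A\cdot\xi$. So the components of $\Phi$ form a good system and freely generate $Y$.

*Necessity.* Suppose $Y$ is polynomial, and some local factor of $A$ has socle $\Sigma$ of dimension $\sigma\ge2$. Let $\mathfrak s$ be a simple ideal of $\mathfrak g$. The radical of $A$ kills $\Sigma$, so $Y_0=S(\mathfrak s\otimes\Sigma)^G$ is contained in $Y$.

The projection $\mathfrak g\to\mathfrak s$ and any linear projection $A\to\Sigma$ give a $G$-equivariant algebra map $S(\mathfrak g_A)\to S(\mathfrak s\otimes\Sigma)$. It restricts to a retraction $Y\to Y_0$. A retract of a smooth algebra is smooth, by the infinitesimal lifting criterion. Hence $Y_0\cong k[\mathfrak s^\sigma]^G$ is smooth.

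Apply Luna's slice theorem [Lu] at $(x,0,\dots,0)$, with $x\in\mathfrak s$ regular semisimple. The stabilizer in the adjoint group of $\mathfrak s$ is a maximal torus $T$, and the slice representation is $\operatorname{Lie}T\oplus\mathfrak s^{\sigma-1}$. So $k[\mathfrak s^{\sigma-1}]^T$ is regular at the origin. Its indecomposable invariant monomials must therefore be algebraically independent.

Let $x_\alpha,y_\alpha$ be root coordinates on the first two copies of $\mathfrak s$. If $\sigma\ge3$, independence is contradicted by
$$(x_\alpha x_{-\alpha})(y_\alpha y_{-\alpha})=(x_\alpha y_{-\alpha})(y_\alpha x_{-\alpha}).$$
If $\mathfrak s$ has rank at least $2$, choose roots with $\alpha+\beta+\gamma=0$. Independence is then contradicted by
$$(x_\alpha x_\beta x_\gamma)(x_{-\alpha}x_{-\beta}x_{-\gamma})=(x_\alpha x_{-\alpha})(x_\beta x_{-\beta})(x_\gamma x_{-\gamma}).$$
Hence $\sigma=2$ and $\mathfrak s=\mathfrak{sl}_2$. ∎

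## 3. Freeness: sufficiency

From now on $\mathfrak g$ is simple and $A$ is local. By Theorem A(1) and standard graded commutative algebra, (a) holds if and only if the basic invariants form a regular sequence. Equivalently, $\chi_A^{-1}(0)$ has codimension $r\dim A$.

Let $\mathcal O=R/(f)$ be a reduced singular plane curve germ, with normalization $\widetilde{\mathcal O}$ and conductor $\mathfrak c$. Put
$$D=\mathcal O/\mathfrak c\ \subset\ C=\widetilde{\mathcal O}/\mathfrak c,\qquad\delta=\dim D .$$
Since $\mathcal O$ is Gorenstein, Rosenlicht duality [Se, Ch. IV, §3] gives $\dim C=2\delta$. It also gives a linear form $\theta$ on $C$ such that $\theta(D)=0$ and the pairing $\theta(xy)$ is nondegenerate.

We regard $G(D)\subset G(C)$ as algebraic groups over $k$, and $\mathcal B(C)$ as a variety over $k$.

**Proposition 3.1.** *If $G(D)$ has finitely many orbits on $\mathcal B(C)$, then (a) holds for every finite-dimensional quotient $A$ of $\mathcal O$.*

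*Proof.* **Step 1: a model on the projective line.** Identify $\widetilde{\mathcal O}$ with $\prod_ik[[u-c_i]]$ for distinct $c_i\in k$. Then $\mathfrak c$ is generated by a polynomial $\gamma(u)$ of degree $2\delta$ whose zeros are the $c_i$, and $C=k[u]/(\gamma)$.

The form $x\mapsto\sum_i\operatorname{Res}_{c_i}x\,du/\gamma$ also gives a nondegenerate pairing on $C$, so it differs from $\theta$ by a unit of $C$. Thus, for some polynomial $P$ prime to $\gamma$,
$$\theta(x)=\sum_i\operatorname{Res}_{c_i}x\eta,\qquad\eta=\frac{du}{\gamma P}.$$
Replace $P$ by $P+\gamma(u^m+c)$, with $m$ large and $c\in k$ general. Then $P$ has simple zeros $z_1,\dots,z_n$, with $n$ as large as we wish. The form $\eta$ vanishes at $\infty$ to order
$$a=n+2\delta-2 .$$
Fix $b\ge1$ such that $\mathfrak c^b$ maps to zero in $A$, and arrange that $a\ge2\delta b$.

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. A subscript $C$ denotes reduction modulo $\gamma$. For $g\in G(C)$ put
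$$W_g=\{X\in\mathfrak g\otimes\mathcal P_a: X_C\in\operatorname{Ad}(g)\mathfrak g_D\},\qquad \mathcal N_g=\{X\in W_g:p_j(X)=0\text{ for all }j\}.$$

**Step 2: $\dim\mathcal N_g\le nN$ for general $g$.** For a Borel subalgebra $\mathfrak b$, identify $T_{\mathfrak b}\mathcal B$ with $\mathfrak g/\mathfrak b$, and $T^*_{\mathfrak b}\mathcal B$ with the nilradical $\mathfrak n(\mathfrak b)$. Identify the cotangent spaces of $G(C)$ with $\mathfrak g_C$, using right translation and $\theta\circ\kappa$.

Let $\Lambda$ be the variety of tuples $(g,\mathfrak b_1,\dots,\mathfrak b_n,X)$ such that $X\in\mathcal N_g$ and
$$x_i:=\operatorname{Res}_{z_i}X\eta\in\mathfrak n(\mathfrak b_i)\quad\text{for all }i.$$
The linear map $X\mapsto(X_C,x_1,\dots,x_n)$ is injective because $\deg\gamma P>a$. So $\Lambda$ embeds in $T^*(G(C)\times\mathcal B^n)$. On a tangent vector, denoted by dots, the Liouville form takes the value
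$$\theta\kappa(X_C,\dot gg^{-1})+\sum_i\kappa(x_i,\dot{\mathfrak b}_i).\tag{1}$$
We show that (1) vanishes on a dense open subset of each irreducible component of $\Lambda$.

Let $K$ be the function field of the component. The generic $X$ is a nilpotent element of $\mathfrak g\otimes K(u)$. It lies in the nilradical of a Borel subalgebra defined over $K(u)$, by the Jacobson–Morozov theorem and the fact that $G$ is split [Gi, Lemma 6]. Since $\mathcal B$ is projective, this Borel subalgebra extends to a morphism $\mathbb P^1_K\to\mathcal B$. On a smooth dense open subset $\Lambda_0$ of the component we therefore obtain
$$\beta:\Lambda_0\times\mathbb P^1\to\mathcal B,\qquad X(u)\in\mathfrak n(\beta(u)).$$

The group $G$ has finitely many orbits on $\mathcal B^2$, and $G(D)$ has finitely many on $\mathcal B(C)$. After shrinking $\Lambda_0$, each pair $(\mathfrak b_i,\beta(z_i))$ stays in one $G$-orbit, and $g^{-1}\beta_C$ stays in one $G(D)$-orbit.

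A tangent vector to $\Lambda_0$ gives a global section $\dot\beta$ of $\beta^*T\mathcal B$ on $\mathbb P^1$. By the first orbit condition, $\dot{\mathfrak b}_i$ and $\dot\beta(z_i)$ are represented by the same element of $\mathfrak g$. As $x_i$ lies in both nilradicals,
$$\kappa(x_i,\dot{\mathfrak b}_i)=\kappa(x_i,\dot\beta(z_i)).$$
By the second orbit condition, $\dot\beta_C$ is represented by $\dot gg^{-1}+\operatorname{Ad}(g)y$ with $y\in\mathfrak g_D$. Now $\kappa(X_C,\operatorname{Ad}(g)y)\in D$ and $\theta(D)=0$, so
$$\theta\kappa(X_C,\dot gg^{-1})=\theta\kappa(X_C,\dot\beta_C).$$

Thus (1) is the sum of the residues of $\kappa(X,\dot\beta)\eta$ at all its finite poles. This form is regular at $\infty$ because $\deg X\le a$. By the residue theorem, (1) vanishes.

Hence $\Lambda_0$ is isotropic, and $\dim\Lambda\le\dim G(C)+nN$. The fibre of $\Lambda$ over a general $g$ has dimension at most $nN$. It maps onto $\mathcal N_g$, since every $x_i$ is nilpotent. This proves Step 2.

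**Step 3: passage to $A$.** Fix a general $g$. The polynomial $p_j$ maps $W_g$ into
$$Q_j=\{q\in\mathcal P_{ad_j}:q_C\in D\}.$$
We have $\dim W_g=(2N+r)(a+1-\delta)$ and $\dim Q_j=ad_j+1-\delta$. Therefore
$$\dim W_g-\sum_j\dim Q_j=N(a+2-2\delta)=nN .$$
By Step 2, the components of $W_g\to\bigoplus_jQ_j$ form a homogeneous regular sequence, for any choice of bases of the $Q_j$.

Lift $g$ to $\tilde g\in G(\widetilde{\mathcal O}/\mathfrak c^b)$. The space $\mathcal P_a$ maps onto $\widetilde{\mathcal O}/\mathfrak c^b$, and $\mathcal O$ is the preimage of $D$ in $\widetilde{\mathcal O}$. So $X\mapsto\operatorname{Ad}(\tilde g)^{-1}X$ maps $W_g$ linearly onto $\mathfrak g\otimes\mathcal O/\mathfrak c^b$, and hence onto $\mathfrak g_A$. Likewise each $Q_j$ maps onto $A$. These surjections commute with the $p_j$.

The basic invariants of $\mathfrak g_A$ thus pull back, under a linear surjection, to part of a homogeneous regular sequence. So $\chi_A^{-1}(0)$ has codimension $r\dim A$. ∎

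**Proposition 3.2.** *If $f$ is $h$-admissible, then $G(D)$ has finitely many orbits on $\mathcal B(C)$.*

*Proof.* The simple Lie algebras with $h\le5$ are $\mathfrak{sl}_h$ and $\mathfrak{so}_5$, so three cases suffice.

*A node, any $\mathfrak g$.* Here $C=k\times k$ and $D=k$. The claim is the Bruhat decomposition.

*A cusp, $\mathfrak g=\mathfrak{so}_5$.* Here $C=k[u]/(u^2)$ and $D=k$, so $\mathcal B(C)=T\mathcal B$. We need finitely many orbits of a Borel subgroup on $\mathfrak g/\mathfrak b\cong\mathfrak n^*$.

The positive roots are $\alpha,\beta,\alpha+\beta,2\alpha+\beta$. Let $\xi\in\mathfrak n^*$. If $\xi(e_{2\alpha+\beta})\ne0$, use $\exp(ke_\alpha)$ to make $\xi(e_{\alpha+\beta})=0$, and then $\exp(ke_{\alpha+\beta})$ to make $\xi(e_\alpha)=0$. If $\xi(e_{2\alpha+\beta})=0\ne\xi(e_{\alpha+\beta})$, use $\exp(ke_\beta)$ to make $\xi(e_\alpha)=0$. So every orbit contains a form supported on at most two positive roots. The maximal torus has finitely many orbits on such forms.

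*Any admissible $f$, $\mathfrak g=\mathfrak{sl}_h$.* An *$h$-fold matrix factorization* of $f$ is a cycle of $h$ maps between free $R$-modules of equal finite rank, with composite $f$. Leuschke and Tribone [LT] prove that if $z^h+f$ is a Du Val singularity, then there are finitely many indecomposable ones up to isomorphism. (The case $h=2$ is classical.) Hence there are finitely many of rank $h$.

By smoothness, a point of $\mathcal B(C)$ lifts to a complete flag of direct summands
$$\widetilde{\mathcal O}^h=V_0\supset V_1\supset\dots\supset V_h=0.$$
Let $F_i\subset R^h$ be the preimage of $V_i$. For $i>0$, the module $R^h/F_i$ embeds in $\widetilde{\mathcal O}^h/V_i$, so it has positive depth. By the Auslander–Buchsbaum formula, $F_i$ is free. The chain
$$R^h\cong fR^h=F_h\subset F_{h-1}\subset\dots\subset F_0=R^h$$
is therefore an $h$-fold matrix factorization of rank $h$.

The chain determines the flag. Indeed, the image of $F_i$ in $\widetilde{\mathcal O}^h$ lies between $\mathfrak cV_i$ and $V_i$, so $V_i$ is the saturation of its span. An isomorphism between two such factorizations gives an element of $GL_h(R)$ carrying one chain to the other. Since $GL_h(R)$ acts on $\mathcal B(C)$ through $G(D)$, there are finitely many orbits. ∎

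Propositions 3.1 and 3.2 prove (b)⇒(a).

## 4. Freeness: necessity

### 4.1. Ideals without admissible elements

Let $I_{m,n}\subset R$ be generated by the monomials $s^it^j$ with $i/m+j/n\ge1$. Define the *forbidden pairs* $(m,n)$ as follows.

| $h$ | forbidden pairs |
|---|---|
| $h\ge6$ | $(2,3)$ |
| $h=4,5$ | $(2,4),\ (3,3)$ |
| $h=3$ | $(2,6),\ (3,3)$ |
| $h=2$ | $(3,6),\ (4,4)$ |

**Lemma 4.1.** *Let $I\subset R$ be an ideal of finite codimension with no $h$-admissible element. Then, in suitable coordinates, $I\subset I_{m,n}$ for a forbidden pair $(m,n)$.*

*Proof.* We use the classical recognition of simple singularities [GLS, §I.2.4]:

* A reduced germ of order $2$ has type $\mathsf A$. A germ in $I_{2,n}$ has type $\mathsf A_{n-1}$ if its terms with $i/2+j/n=1$ form a reduced polynomial involving $s^2$.
* A reduced germ of order $3$ whose cubic term is not a cube has type $\mathsf D$.
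* A germ of order $3$ with cubic term $s^3$, not lying in $(s,t^2)^3=I_{3,6}$, has type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$.

We also use two elementary facts. An element of $I$ can be made reduced, within $I$, by adding a general multiple of $s^q+t^q$ with $q$ large. A vector space of binary forms of degree $m\ge2$ consisting of $m$-th powers has dimension at most one.

The ideal $I$ contains no node, hence no element of order at most $1$.

Suppose $h=2$. Then $I$ has no element of order $2$, and all cubic terms of its elements are cubes. If these all vanish, then $I\subset I_{4,4}$. Otherwise they are, in suitable coordinates, the multiples of $s^3$. A general element of $I$ would then have type $\mathsf E$ unless $I\subset I_{3,6}$.

Suppose $h\ge3$. If $I\subset I_{3,3}$ we are done, since $I_{3,3}\subset I_{2,3}$. Otherwise the quadratic terms are, in suitable coordinates, the multiples of $s^2$. Thus $I\subset I_{2,3}$, which settles $h\ge6$.

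If $h\le5$, then $t^3$ occurs in no element of $I$, since otherwise a general element would be a cusp. So $I\subset I_{2,4}$, which settles $h=4,5$.

If $h=3$, the terms with $i/2+j/4=1$ are quadratic forms in $s$ and $t^2$. They are all squares, because $I$ contains no germ of type $\mathsf A_3$. So they are the multiples of one form $(s-ct^2)^2$. Taking $s-ct^2$ as the new $s$ gives $I\subset I_{2,5}$. Finally, $t^5$ cannot occur, because $I$ contains no germ of type $\mathsf A_4$. Hence $I\subset I_{2,6}$. ∎

### 4.2. An obstruction

Write $A=k[[t_1,\dots,t_\ell]]/I$ with $\ell\ge1$. Suppose the variables have rational weights such that
$$0<\operatorname{wt}t_i\le h/2,\quad\text{and all monomials occurring in elements of $I$ have weight}\ge h.\tag{2}$$
Let $A_{\ge w}$ and $A_{>w}$ be the ideals spanned by the monomials of weight $\ge w$ and $>w$. Let $\nu(w)$ be the number of monomials of weight $<w$. Then $\dim A/A_{\ge w}\le\nu(w)$, with equality for $w\le h$.

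Let $H\in\mathfrak g$ be semisimple, with $\operatorname{ad}H$ having rational eigenvalues $i$ and eigenspaces $\mathfrak g(i)$. Put $\mathfrak a=\mathfrak g_A$ and
$$\mathfrak a_{\ge w}=\bigoplus_i\mathfrak g(i)\otimes A_{\ge w-i},\qquad L=\mathfrak a_{\ge1},\qquad \rho=\sum_j\nu(d_j).$$
Define $\mathfrak a_{>w}$ similarly. Note that $[\mathfrak a_{\ge v},\mathfrak a_{\ge w}]\subset\mathfrak a_{\ge v+w}$.

**Lemma 4.2.** *If the closure of $G(A)L$ has codimension less than $\rho$ in $\mathfrak a$, then (a) fails. If moreover $A$ is Frobenius, then (d) fails.*

*Proof.* In eigencoordinates for $H$, each monomial of $p_j$ has $d_j$ factors whose eigenvalues sum to zero. Hence $p_j(L)\subset A_{\ge d_j}$.

Let $\phi_1,\dots,\phi_\rho$ be the invariants $\lambda\circ p_j$, where for each $j$ the form $\lambda$ runs through a basis of $(A/A_{\ge d_j})^*$. They belong to a system of free generators and vanish on $G(A)L$. By hypothesis they are not a regular sequence, so (a) fails.

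Now let $A$ be Frobenius. Identify $\mathfrak a^*$ with $\mathfrak a$ using $\kappa$ and a Frobenius form on $A$. We first claim that
$$\operatorname{Ann}(A_{>w})\subset A_{\ge1-w}\quad\text{for all }w.\tag{3}$$
For $w<0$ the annihilator is zero. Let $w\ge0$ and $x\notin A_{\ge1-w}$. A lift of $x$ has lowest weight $v<1-w$. Take the least $q$ with $v+q\operatorname{wt}t_1\ge1$. Then $t_1^q\in A_{>w}$, and the lift of $xt_1^q$ has lowest weight less than $1+h/2\le h$. By (2), $xt_1^q\ne0$. This proves (3).

Put $E_w=(\mathfrak a_{>1+w})^\perp$. The orthogonal of an ideal of $A$ is its annihilator, so (3) gives
$$E_w=\bigoplus_i\mathfrak g(-i)\otimes\operatorname{Ann}(A_{>1+w-i})\subset\mathfrak a_{\ge-w}.$$
Invariance of the form then yields
$$[E_v,E_w]\subset[\mathfrak a_{\ge-v},E_w]\subset E_{v+w}.\tag{4}$$

Choose an eigenbasis of $\mathfrak g$ and a basis of $A$ adapted to the weight filtration. Their products form a basis of $\mathfrak a$. If a product has eigenvalue $i$ and filtration weight $v$, give the corresponding dual basis vector the *level* $i+v-1$. Then $E_w$ is spanned by the dual basis vectors of level at most $w$, and $L^\perp$ by those of negative level. By (4), $L^\perp$ is a Lie subalgebra.

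Each monomial of one of our invariants $\lambda\circ p_j$ has $d_j$ factors, with $\sum i=0$ and $\sum v<d_j$. Its total level is therefore negative.

Let $z_1,\dots,z_\rho\in Z$ be the symmetrizations of $\phi_1,\dots,\phi_\rho$. Expand them in a PBW basis in which factors of negative level come last. By (4), reordering never increases total level. So each resulting monomial ends in an element of $L^\perp$.

The two-sided ideal $J=\sum_iUz_i$ therefore lies in $UL^\perp$. For the PBW filtration we get
$$\operatorname{gr}J\subset\operatorname{gr}(UL^\perp)=S(\mathfrak a)L^\perp .$$
The zero set of $\operatorname{gr}J$ is $G(A)$-stable and contains $L$. Consequently $\operatorname{GKdim}U/J>\dim\mathfrak a-\rho$.

On the other hand, $\operatorname{gr}Z=Y$, so the $z_i$ belong to a system of free generators of $Z$. If $U$ were flat over $Z$, they would form a central regular sequence in $U$. Factoring out a central non-zero-divisor lowers Gelfand–Kirillov dimension by at least one [KL, Proposition 3.15]. This would give $\operatorname{GKdim}U/J\le\dim\mathfrak a-\rho$, a contradiction. ∎

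### 4.3. Applying the obstruction

**Proposition 4.3.** *The hypothesis of Lemma 4.2 holds, for suitable weights and $H$, if $A$ has embedding dimension $\ell\ge3$, or if $A=R/I$ with $I\subset I_{m,n}$ for a forbidden pair.*

*Proof.* Let $(e,2H,e')$ be an $\mathfrak{sl}_2$-triple, possibly zero. Write the dimensions of the irreducible $\mathfrak{sl}_2$-summands of $\mathfrak g$ as $2w_1-1,2w_2-1,\dots$. Then $\mathfrak g/[\mathfrak g,e]$ has a basis with $H$-eigenvalues $1-w_i$.

We have $e\otimes1\in L$. The differential of $G(A)\times L\to\mathfrak a$ at $(1,e\otimes1)$ has image $[\mathfrak g,e]\otimes A+L$, of codimension at most $\sum_i\nu(w_i)$. It therefore suffices to arrange
$$\sum_i\nu(w_i)<\sum_j\nu(d_j).\tag{5}$$
Entries common to the lists $(w_i)$ and $(d_j)$ may be cancelled.

For subregular $e$, the list $(w_i)$ consists of $d_1,\dots,d_{r-1}$ and three more numbers [Sl, §7.4]:

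| type | remaining $w_i$ |
|---|---|
| $\mathsf A,\mathsf B$ | $1,\ h/2,\ h/2$ |
| $\mathsf C_r\,(r\ge3),\ \mathsf D_r\,(r\ge4),\ \mathsf G_2$ | $2,\ h/2-1,\ h/2$ |
| $\mathsf E_6,\mathsf F_4$ | $3,4,6$ |
| $\mathsf E_7$ | $4,6,9$ |
| $\mathsf E_8$ | $6,10,15$ |

All these numbers are at most $h/2$. If $\ell\ge3$, take a minimal presentation of $A$, give each variable weight $h/2$, and take $e$ subregular. Then (2) holds, and (5) reads $3<1+\ell$.

The next table treats all forbidden pairs except $(3,6)$. We put $c=h/2$. Partitions give the Jordan type of $e$ in $\mathfrak{sl}_h$ (type $\mathsf A$) or $\mathfrak{so}_{h+1}$ (type $\mathsf B$). For these, the $w_i$ come from the Clebsch–Gordan rule applied to $V\otimes V^*$ or $\Lambda^2V$, where $V$ is the natural module. The notation $w^{[q]}$ means $w$ repeated $q$ times.

| $(m,n)$ | $\mathfrak g$ | wt $s$, wt $t$ | $e$ | remaining $w_i$ | remaining $d_j$ | (5) |
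|---|---|---|---|---|---|---|
| $(2,3)$ | $\mathsf C,\mathsf D,\mathsf E,\mathsf F,\mathsf G$; $h\ge6$ | $c,\ c-1$ | subregular | two numbers $\le c-1$, and $c$ | $h$ | $4<5$ |
| $(2,3)$ | $\mathsf A$; $h\ge6$ | $c,\ c-1$ | $(h-2,2)$ | $1,2,(c-1)^{[2]},c^{[2]}$ | $h-1,\ h$ | $8<9$ |
| $(2,3)$ | $\mathsf B$; $h\ge6$ | $c,\ c-1$ | $(h-3,3,1)$ | $2^{[2]},c-2,(c-1)^{[2]},c$ | $h-2,\ h$ | $7<8$ |
| $(2,4)$ | $\mathsf A_3,\mathsf A_4,\mathsf B_2$ | $c,\ c/2$ | subregular | $1,c,c$ | $h$ | $5<6$ |
| $(3,3)$ | $\mathsf A_2,\mathsf A_3,\mathsf A_4$ | $c-\frac12,\ c-\frac12$ | $(h-2,1,1)$ | $1^{[4]},(c-\frac12)^{[4]}$ | $h-1,\ h$ | $8<9$ |
| $(3,3)$ | $\mathsf B_2$ | $\frac32,\ \frac32$ | $(2,2,1)$ | $1^{[3]},(\frac32)^{[2]}$ | $4$ | $5<6$ |
| $(2,6)$ | $\mathsf A_2$ | $\frac32,\ \frac12$ | subregular | $1,\frac32,\frac32$ | $3$ | $8<9$ |
| $(4,4)$ | $\mathsf A_1$ | $\frac12,\ \frac12$ | $0$ | $1^{[3]}$ | $2$ | $9<10$ |

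In each row the generators of $I_{m,n}$ have weight at least $h$, so (2) holds. The last column is a count of monomials. For example, in the first three rows the monomials of weight less than $h$ are $1,t,s,t^2,st$, of weights $0,c-1,c,h-2,h-1$. Thus $\nu(w)=1$ for $0<w\le c-1$, and
$$\nu(c)=2,\quad\nu(h-2)=3,\quad\nu(h-1)=4,\quad\nu(h)=5.$$

It remains to treat $\mathfrak g=\mathfrak{sl}_2$ and $(m,n)=(3,6)$. Give $s,t$ the weights $\frac23,\frac13$, and let $\operatorname{ad}H$ have eigenvalues $0,\pm\frac13$. Then
$$\operatorname{codim}L=\nu(\tfrac23)+\nu(1)+\nu(\tfrac43)=2+4+6=12=\nu(2)=\rho .$$
The subspace $L$ is not of the form $\mathfrak g\otimes A'$, so it is not $G$-stable. The irreducible variety $\overline{G(A)L}$ therefore strictly contains $L$, and has codimension less than $\rho$. ∎

## 5. Proofs of Theorem B and Corollary C

**Theorem B.** Section 3 proves (b)⇒(a).

Suppose (b) fails. Then either $A$ has embedding dimension at least $3$, or $A=R/I$ where $I$ has no admissible element. By Lemma 4.1, Proposition 4.3 and Lemma 4.2, (a) fails, and so does (d) when $A$ is Frobenius.

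Finally, let $A$ be Frobenius and assume (a). Then $\operatorname{gr}U=S(\mathfrak g_A)$ has a homogeneous basis over $\operatorname{gr}Z=Y$. As in [Ko], lifting it gives a basis of $U$ over $Z$. Hence (a)⇒(c)⇒(d). ∎

**Corollary C.** If $\ell\le1$, then $A$ is a quotient of $R/(st)$. If $\ell\ge3$, then (b) fails.

Let $\ell=2$ and $n_1\le n_2$. If $1/n_1+1/n_2+1/h>1$, then $s^{n_1}+t^{n_2}$ is $h$-admissible, and Theorem B applies. Otherwise $n_1\ge m$ and $n_2\ge n$ for some forbidden pair $(m,n)$. Then $(s^{n_1},t^{n_2})\subset I_{m,n}$, and freeness fails by Proposition 4.3 and Lemma 4.2. ∎
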